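# Popular assignments in almost-$mn$ time

Claude

*Autonomous unpublished manuscript*

## Abstract

Kavitha, Király, Matuschke, Schlotter and Schmidt-Kraepelin find a popular assignment, if one exists, in $O(mn^{5/2})$ time by solving $O(n^2)$ maximum matching problems. They ask for a faster method. We give a deterministic algorithm with at most $n$ phases, each taking time almost linear in the input length. It runs in $O(mn)$ time for strict rankings and in $m^{1+o(1)}n$ time for rankings with ties, semiorders and interval orders. For arbitrary partial orders it runs in $nL^{1+o(1)}$ time, where $L$ is the input length. As a consequence, popular matchings under partial orders can be found in almost-linear time.

## 1. Introduction

Let $G=(A\cup B,E)$ be a bipartite graph with $n$ agents $A$, $n$ objects $B$ and $m$ edges. Assume that $G$ has a perfect matching, also called an *assignment*. Each agent $a$ has a strict partial order $\succ_a$ on her neighborhood $\Gamma(a)$. An assignment $M$ is *popular* if, for every assignment $N$, at most as many agents prefer $N$ to $M$ as prefer $M$ to $N$. The *popular assignment problem* is to find a popular assignment or report that none exists.

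### Previous results

The main theorem of Kavitha et al. [8] solves the problem in $O(mn^{5/2})$ time. Their algorithm solves $\Theta(n^2)$ maximum matching problems in the worst case. They observe that almost-linear-time maximum flow [4], which is now deterministic [3], speeds it up. The matching computations then cost $m^{1+o(1)}n^2$ in total. To my knowledge these are the best previous bounds, even for strict rankings. The first open problem in [8, §8] asks for a faster algorithm, either through $o(n^2)$ matching computations or by another approach.

Later work has broadened the model.

- Kavitha, Makino, Schlotter and Yokoi [9] solve the generalization to common bases of two matroids.
- Csáji [5, Theorem 15] allows integral comparison margins bounded by $W$. For assignments, his algorithm makes $O(n^2W)$ calls to weighted matroid intersection.
- Iwamasa, Kobayashi, Mahara and Takazawa [7] handle weighted voters when common independent sets of all sizes compete.

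### New results

An agent's order may be given in either of two ways.

- **By intervals.** Each $b\in\Gamma(a)$ has an interval $[\mathrm{lo}_a(b),\mathrm{hi}_a(b)]$, and $b\succ_a c$ if and only if $\mathrm{lo}_a(b)>\mathrm{hi}_a(c)$. This covers strict rankings, rankings with ties, semiorders and interval orders.
- **Explicitly,** as the list of all pairs $b\succ_a c$. This covers all partial orders.

Let $p$ be the total number of explicitly listed pairs, so the input length is $L=\Theta(m+p)$. We use the word RAM.

**Theorem 1.** The popular assignment problem can be solved deterministically in time

1. $O(mn)$ for strict rankings;
2. $m^{1+o(1)}n$ for orders given by intervals, and in particular for rankings with ties;
3. $m^{1+o(1)}n+O(np)\le nL^{1+o(1)}$ for arbitrary partial orders.

The same bounds hold with forced and forbidden edges. If agents have integer voting weights in $[1,W]$, the bounds are multiplied by $W$.

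Parts 1 and 2 improve the theorem of [8] by a factor $n^{3/2-o(1)}$, and its flow-based version by a factor $n^{1-o(1)}$. In part 3, the term $np$ pays for reading the explicit preferences once per phase. Since $p\le mn$, this bound is always $O(mn^2)$. In the extreme case $p=\Theta(mn)$, the gain is $\sqrt n$ over [8] but only subpolynomial over the flow-based version.

Section 6 gives further consequences. In particular, the popular *matching* problem with partial orders can be solved in $m^{1+o(1)}+O(p)$ time. The previous algorithm used $O(n)$ matching computations and $O(mn^{3/2})$ time [8, §4.1]. The faster algorithm of Abraham et al. [1] requires rankings with ties.

### Method

Like [8], we search for a dual certificate by raising levels of objects. The main new step is a phase that provably reduces the $\ell_\infty$-distance to a minimal certificate. This resembles ascending auctions [6] and the analysis of steepest descent for discrete convex functions [10], although we have no objective function to descend.

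A phase uses the following primitive. Let $H$ be a bipartite graph with sides $X$ and $B$. Call a matching *full* if it covers $B$, and suppose $H$ has one. A *guarded deletion request* names an edge $e$. If $H-e$ has a full matching, then $e$ is deleted. Otherwise the request is *refused* and $H$ is unchanged.

**Theorem 2.** Let $H$ have $q$ vertices and edges in total. Any adaptive sequence of guarded deletion requests, at most one per edge, can be processed deterministically in total time $q^{1+o(1)}$. If all vertices of $X$ have degree at most two, $O(q)$ time suffices.

The general case of Theorem 2 uses the min-ratio cut data structure of van den Brand et al. [2], stated in Section 5. Part 1 of Theorem 1 is elementary and does not use it.

## 2. Certificates

We treat weights and forbidden edges from the start. Agent $a$ has an integer weight $w_a\in[1,W]$. Her vote for $c$ against $b$ is

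$$
v_a(c,b)=\begin{cases}w_a&\text{if }c\succ_a b,\\-w_a&\text{if }b\succ_a c,\\0&\text{otherwise.}\end{cases}
$$

Thus $v_a(c,b)=-v_a(b,c)$. An assignment $M$ is popular if $\sum_a v_a(N(a),M(a))\le0$ for every assignment $N$.

Given a set $F\subseteq E$ of forbidden edges, a *solution* is a popular assignment disjoint from $F$. Its competitors $N$ may use $F$. An edge is forced by forbidding the other edges of its agent. The original problem has $W=1$ and $F=\emptyset$.

A *level function* is a map $\ell:B\to\mathbb Z_{\ge0}$, and its *height* is $\max_b\ell(b)$. Let $E_\ell$ be the set of edges $(a,b)\in E\setminus F$ such that

$$
\ell(b)\ \ge\ \ell(c)+v_a(c,b)\qquad\text{for all }c\in\Gamma(a).\tag{1}
$$

Call $\ell$ a *certificate* if $E_\ell$ contains a perfect matching. The next lemma is the characterization in [8], with weights added.

**Lemma 3.** An assignment $M$ is a solution if and only if $M\subseteq E_\ell$ for some $\ell$. In that case $\ell$ can be chosen of height at most $(n-1)W$.

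*Proof.* Suppose $M\subseteq E_\ell$, and let $N$ be an assignment. Sum (1) over all agents, with $b=M(a)$ and $c=N(a)$. The levels cancel, leaving $\sum_a v_a(N(a),M(a))\le0$.

Conversely, let $M$ be a solution. Form a digraph on $B$ with an arc $M(a)\to c$ of length $v_a(c,M(a))$ for each $(a,c)\in E\setminus M$. It has no positive cycle, since moving agents along such a cycle would defeat $M$. Let $\ell(b)$ be the maximum length of a possibly empty walk starting at $b$. Then $0\le\ell\le(n-1)W$, and (1) holds on $M$. ∎

The analysis of a phase uses only the following two properties.

**Lemma 4.** Let $\ell,\ell'$ be level functions, let $d=\ell'-\ell$, and let $(a,b)\in E_\ell$.

- **(a)** If $d(b)=\max_c d(c)$, then $(a,b)\in E_{\ell'}$.
- **(b)** If $(a,b')\in E_{\ell'}$, then $d(b')\ge d(b)$.

*Proof.* For (a), add $d(b)\ge d(c)$ to (1). For (b), add the inequalities $\ell(b)-\ell(b')\ge v_a(b',b)$ and $\ell'(b')-\ell'(b)\ge v_a(b,b')$. Their right sides cancel. ∎

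## 3. The phase algorithm

Write $\mathbf 1_R$ for the indicator function of $R\subseteq B$.

> **Phase$(\ell)$**
>
> 1. Set $R=\emptyset$. Let $H$ consist of $E_\ell$ and, for each object $b$, a *private edge* from $b$ to a new vertex. The private edges form a full matching.
> 2. Call an edge of $H$ *bad* if its object is outside $R$ and the edge is not in $E_{\ell+\mathbf 1_R}$. In particular, private edges at objects outside $R$ are bad.
> 3. While there is a bad edge, request its guarded deletion. If the request is refused, add the edge's object to $R$.
> 4. Return $R$.

Badness always refers to the current set $R$. No edge is inserted during a phase, even if it enters $E_{\ell+\mathbf 1_R}$. Each edge is requested at most once, because afterwards it is gone or its object is in $R$.

**Lemma 5 (no overshooting).** If $\ell^*\ge\ell$ is a certificate, then $\ell+\mathbf 1_R\le\ell^*$.

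*Proof.* Fix a perfect matching $M^*\subseteq E_{\ell^*}$, and put $Z=\{b:\ell(b)=\ell^*(b)\}$. We must show that no object of $Z$ enters $R$. Let $M_Z$ be the set of edges of $M^*$ at $Z$, and let $A_Z$ be the set of their agents. We need two facts.

First, as long as $R\cap Z=\emptyset$, the function $\ell+\mathbf 1_R-\ell^*$ is nonpositive and vanishes on $Z$. Lemma 4(a) then gives $M_Z\subseteq E_{\ell+\mathbf 1_R}$. So $M_Z$ lies in the initial graph $H$, and none of its edges is bad while $R\cap Z=\emptyset$.

Second, all $H$-neighbors of $A_Z$ lie in $Z$. Indeed, for $a\in A_Z$ and $(a,c)\in E_\ell$, Lemma 4(b) gives

$$0\le(\ell^*-\ell)(c)\le(\ell^*-\ell)(M^*(a))=0.$$

Now suppose some request is refused for an edge whose object is in $Z$, and let $e$ be the first such edge. Take a full matching of the current $H$ and replace its edges at $Z$ by $M_Z$. By the second fact, the retained edges avoid $A_Z$, so the result is a full matching. By the first fact, it lies in $H$ and avoids $e$. This contradicts the refusal. ∎

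A certificate is *minimal* if no other certificate is pointwise at most it.

**Lemma 6 (progress).** Let $\ell^*\ge\ell$ be a minimal certificate, and suppose $\delta=\max(\ell^*-\ell)\ge1$. Then $\ell'=\ell+\mathbf 1_R$ satisfies $\max(\ell^*-\ell')\le\delta-1$.

*Proof.* Suppose that $Y=\{b:\ell^*(b)-\ell'(b)=\delta\}$ is nonempty. We show that $\ell''=\ell^*-\mathbf 1_Y$ is a certificate, contradicting minimality. It is nonnegative because $\ell^*\ge\delta\ge1$ on $Y$.

The set $Y$ is disjoint from $R$. At the end of the phase, $H$ has a full matching and no bad edge. Hence some matching $N\subseteq E_{\ell'}$ covers exactly the objects in $Y$. The function $\ell''-\ell'$ equals $\delta-1$ on $Y$ and is at most $\delta-1$ elsewhere. By Lemma 4(a), $N\subseteq E_{\ell''}$.

Let $M^*\subseteq E_{\ell^*}$ be a perfect matching, and let $N^*$ consist of its edges at $B\setminus Y$. The function $\ell''-\ell^*$ is nonpositive and vanishes outside $Y$. By Lemma 4(a), $N^*\subseteq E_{\ell''}$.

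Finally, if $(a,b)\in N$, then Lemma 4(b) gives

$$(\ell^*-\ell')(M^*(a))\ge(\ell^*-\ell')(b)=\delta,$$

so $M^*(a)\in Y$. Thus $N$ and $N^*$ share no agent, and $N\cup N^*$ is a perfect matching in $E_{\ell''}$. ∎

The complete algorithm takes a height bound $h$.

> **Search$(h)$**
>
> Start with $\ell=0$ and repeat the following at most $h+1$ times. Compute $R=\mathrm{Phase}(\ell)$. If $R=\emptyset$, output a perfect matching of $E_\ell$ and stop. Otherwise replace $\ell$ by $\ell+\mathbf 1_R$.
>
> If nothing is output, report failure.

When $R=\emptyset$, all private edges have been deleted, so $H\subseteq E_\ell$ has a perfect matching. To extract one, request every remaining edge. Each surviving edge lies in every full matching of the final graph, so the survivors form a perfect matching.

**Proposition 7.** Any output of Search$(h)$ is a solution. If a certificate of height at most $h$ exists, Search$(h)$ produces an output.

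*Proof.* The first statement follows from Lemma 3. For the second, choose a minimal certificate $\ell^*$ of height at most $h$. By Lemma 5, $\ell\le\ell^*$ throughout. By Lemma 6, within $h$ phases the algorithm either stops or reaches $\ell=\ell^*$. In the latter case, Lemma 5 forces $R=\emptyset$ in the next phase. ∎

## 4. Finding the bad edges

**Lemma 8.** After $O(m\log n)$ preprocessing, the work in a phase other than guarded deletion takes $O(m\log n+p)$ time. It takes $O(m)$ time if all orders are given by intervals. Moreover, an agent with a strict ranking has at most two edges in $E_\ell$.

*Proof.* Fix an agent $a$ of degree $d_a$ with $p_a$ listed pairs. If her order is given by intervals, presort $\Gamma(a)$ by lower endpoints and by upper endpoints.

*Computing $E_\ell$.* Condition (1) says that $\ell(b)$ is at least each of

$$
\max_{c}\ell(c)-w_a,\qquad \max_{c:\ b\not\succ_a c}\ell(c),\qquad \max_{c:\ c\succ_a b}\ell(c)+w_a .
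$$

Here $c$ ranges over $\Gamma(a)$, and an empty maximum is $-\infty$.

For intervals, the last two maxima are over suffixes of the sorted lists, and the starting positions of these suffixes can be precomputed. Suffix maxima give all values in $O(d_a)$ time.

For an explicit order, the third maximum is found by scanning the pairs. For the second, sort $\Gamma(a)$ by decreasing level. For each $b$, mark the objects $c$ with $b\succ_a c$ and walk to the first unmarked object. This takes $O(d_a\log n+p_a)$ time in total.

*Two classes.* If $(a,b),(a,b')\in E_\ell$, applying (1) in both directions gives

$$\ell(b)-\ell(b')=v_a(b',b)\in\{0,\pm w_a\}.$$

So the $E_\ell$-neighbors of $a$ occupy at most two levels. Group them into at most two *classes* by level. For a strict ranking the displayed difference is nonzero whenever $b\ne b'$, which proves the last assertion of the lemma.

*Detecting bad edges.* Let $(a,b)\in E_\ell$ with $b\notin R$. By integrality, this edge is outside $E_{\ell+\mathbf 1_R}$ exactly when some $c\in R\cap\Gamma(a)$ satisfies

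$$\ell(b)=\ell(c)+v_a(c,b).\tag{2}$$

Keep a queue that initially holds the private edges. When $c$ enters $R$, visit every agent $a$ adjacent to $c$ in $G$. Remove from her classes all objects $b$ satisfying (2), and enqueue the corresponding edges. An edge taken from the queue is bad exactly when its object is still outside $R$.

Since (1) holds for all members of a class, the members of a class at level $t$ that satisfy (2) are:

- all members, if $\ell(c)=t+w_a$;
- those with $b\not\succ_a c$, if $\ell(c)=t$;
- those with $c\succ_a b$, if $\ell(c)=t-w_a$;
- none, otherwise.

For intervals, keep each class in two doubly linked lists, one in each sorted order. The second case removes the prefix with $\mathrm{lo}_a(b)\le\mathrm{hi}_a(c)$. The third removes the prefix with $\mathrm{hi}_a(b)<\mathrm{lo}_a(c)$. The cost is $O(d_a)$ per phase.

For an explicit order, handle the third case by scanning the pairs $c\succ_a b$. In the second case, mark the objects preferred to $c$ and scan the class. Each scanned object is either removed or charged to the pair $b\succ_a c$. Each $c$ enters $R$ at most once, so the cost is $O(d_a+p_a)$ per phase. ∎

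## 5. Guarded deletion: proof of Theorem 2

We maintain a spanning subgraph $H'\subseteq H$ with the same full matchings as $H$. Call $H'$ *clean* if every edge that lies in all full matchings is *isolated*, meaning that it forms a component of $H'$ by itself.

If $H'$ is clean, a request for $e$ is answered as follows. If $e$ is an isolated edge of $H'$, refuse. Otherwise delete $e$ from $H$, and also from $H'$ if it is present.

It remains to make $H'$ clean, initially and after each deletion, by discarding edges that lie in no full matching.

### 5.1 Degree at most two

Apply the following rule exhaustively: if an object $b$ has only one edge $xb$ in $H'$ and $x$ has another edge, discard that other edge. Such an edge lies in no full matching. With degree counters and a queue, all applications together take $O(q)$ time.

When the rule no longer applies, each object lies on an isolated edge or has degree at least two. Let $e$ be a non-isolated edge. Any set $T$ of objects of the second kind has at least $2|T|-1$ incident edges in $H'-e$. Since vertices of $X$ have degree at most two, $T$ has at least $|T|$ neighbors, none of them on an isolated edge of $H'$. By Hall's theorem, $H'-e$ has a full matching. So $H'$ is clean.

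### 5.2 Reduction to perfect matchings

In the general case, add a disjoint copy $\bar H$ of $H$ and the edges $x\bar x$ for $x\in X$. The new graph is bipartite. Its perfect matchings correspond to pairs of full matchings of $H$ that cover the same subset of $X$.

A request for $e$ therefore has the same answer in both graphs. If it is granted, we also request $\bar e$, which is necessarily granted and restores the symmetry.

So we may assume that $H$ has sides $P,Q$ of equal size and that full matchings are perfect. Changing $q$ by a constant factor, we may also assume that $q\ge100$ and that $H$ has at most $q$ edges. In particular $|P|=|Q|\le q$.

### 5.3 The min-ratio cut data structure

For a vertex set $S$, let $g(S)=\sum_{v\in S}g_v$, and let $u(\partial S)$ be the total capacity of the edges with exactly one end in $S$.

**Theorem A** (van den Brand et al. [2, Definition 5.2 and Theorem 5.4]; restated in [11, §2.1]). There is a deterministic data structure with the following properties, for some $\alpha=q^{o(1)}$. It maintains a connected graph with $O(q)$ edges and capacities $u_e\in[q^{-O(1)},q^{O(1)}]$, a vertex vector $g$ with sum zero, and a vertex vector $y$. It is given a threshold $\varepsilon\in(0,1)$.

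- It supports inserting or deleting an edge, transferring an amount between two coordinates of $g$, and reading a coordinate of $y$.
- After each update it holds an implicit vertex set $C$. It returns $g(C)$ and a number $U\ge u(\partial C)$ such that
$$\frac{g(C)}U\le\frac1\alpha\min_S\frac{g(S)}{u(\partial S)},$$
where $S$ ranges over the nonempty proper vertex sets.
- For $0<\eta\le1/U$, the operation $\mathrm{Toggle}(\eta)$ adds $\eta\mathbf 1_C$ to $y$ and returns a list of edges. The list includes every edge $e=xz$ for which $u_e(y_x-y_z)$ has changed by at least $\varepsilon$ since $e$ was inserted or last listed.

Initialization and $t$ operations take $(q+t)q^{o(1)}/\varepsilon$ time. The total number of edges listed by $t$ toggles is at most $tq^{o(1)}/\varepsilon$.

In [2], capacities are normalized to be at least 1. Multiplying $u$ and $g$ by a common factor, and dividing $y$ and $\eta$ by it, gives the form above. We take $\alpha$ to be a positive integer.

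We use this structure to decrease a barrier function. This follows the dual interior point approach of [2], which includes decremental strongly connected components, and is related to the weight balancing of Li [11]. The analysis we need is given in full.

### 5.4 The cleaning procedure

For $e=xz$ with $x\in P$ and $z\in Q$, define the *slack* $s_e=y_x-y_z$. Initially $H'=H$, with $y=1$ on $P$ and $y=0$ on $Q$. Define

$$
\Lambda=\sum_{x\in P}y_x-\sum_{z\in Q}y_z,\qquad
\phi(s)=\frac1s+\ln\frac{2q^2}{s},\qquad
\Phi=\Lambda+\sum_{e\in H'}\phi(s_e),
$$

and put $\psi(s)=-\phi'(s)=1/s+1/s^2$. We will use that

$$\Lambda=\sum_{e\in M}s_e\quad\text{for every perfect matching }M,\tag{3}$$

and that $\phi(s)\ge1/s>0$ for $0<s\le2q^2$. The initial value of $\Phi$ satisfies

$$\Phi_0\le q\bigl(2+\ln(2q^2)\bigr)<q^2.$$

Set $\varepsilon=1/(20\alpha)$ and $\rho=\varepsilon/q^3$. Each edge $e\in H'$ stores a value $\bar s_e$, initially 1. Its capacity $u_e$ is $\psi(\bar s_e)$ rounded up to a multiple of $\rho$. We maintain

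$$
g_x=1-\sum_{e\in H':\,x\in e}u_e\quad(x\in P),\qquad
g_z=-1+\sum_{e\in H':\,z\in e}u_e\quad(z\in Q).
$$

These coordinates sum to zero. Deleting an edge or changing its capacity requires one transfer in $g$.

To keep the graph in the data structure connected, add a new vertex $r$ with $g_r=y_r=0$, joined to every other vertex by an auxiliary edge of capacity $\rho$. Auxiliary edges are not part of $H'$ and are ignored when listed. Their total capacity is at most $2q\rho<q^{-2}$.

> **Clean.** While $g(C)/U\le-10\varepsilon$:
>
> 1. Call $\mathrm{Toggle}(\eta)$, where $\eta$ is a power of two in $[\varepsilon/(2U),\,\varepsilon/U]$.
> 2. For each listed edge $e\in H'$, read $s_e$. If $s_e\ge q^2$, discard $e$ from $H'$. Otherwise set $\bar s_e=s_e$, and delete and reinsert $e$ with its new capacity. In both cases update $g$.

We run Clean initially and after each granted request. The vector $y$ is never reset.

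**Lemma 9.** The following hold initially and after every iteration of Clean and every request.

1. $H'$ and $H$ have the same perfect matchings.
2. Every $e\in H'$ satisfies $q^{-2}\le\bar s_e\le q^2$ and $|s_e-\bar s_e|\le\varepsilon\bar s_e$.
3. $0<\Phi\le\Phi_0$.

Moreover, $\Phi$ never increases, and each iteration decreases it by at least $\varepsilon^2$.

*Proof.* The invariants hold initially. A granted request preserves invariants 1 and 2, and at most removes a positive term from $\Phi$. A perfect matching remains, so $\Phi>0$ by (3).

Consider an iteration. By invariant 2, $\psi(\bar s_e)\ge q^{-2}$, and therefore

$$1/\bar s_e\le\psi(\bar s_e)\le u_e\le(1+\varepsilon)\psi(\bar s_e).$$

The toggle changes only the slacks of edges in $\partial C$. Each of these changes by $\eta\le\varepsilon/U\le\varepsilon/u_e\le\varepsilon\bar s_e$. So along the whole segment from $y$ to $y+\eta\mathbf 1_C$ we have $|s_e-\bar s_e|\le2\varepsilon\bar s_e$. Since $\varepsilon\le1/20$, on this segment

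$$
1-5\varepsilon\le\frac1{(1+2\varepsilon)^2(1+\varepsilon)}\le\frac{\psi(s_e)}{u_e}\le\frac1{(1-2\varepsilon)^2}\le1+5\varepsilon .
$$

The derivative of $\Phi$ in direction $\mathbf 1_C$ is

$$
|C\cap P|-|C\cap Q|-\sum_{e=xz\in H'}\psi(s_e)\bigl(\mathbf 1_C(x)-\mathbf 1_C(z)\bigr).
$$

Replacing $\psi(s_e)$ by $u_e$ in this expression gives exactly $g(C)$. Hence, throughout the segment, the derivative is at most

$$g(C)+5\varepsilon\,u(\partial C)\le-5\varepsilon U.$$

So $\Phi$ falls by at least $5\varepsilon U\eta\ge\varepsilon^2$.

After the toggle, all slacks in $H'$ lie in $(0,2q^2]$. Thus all terms of $\Phi$ are positive, including $\Lambda$ by (3). Since $\Phi<q^2$, every slack exceeds $q^{-2}$. Also, by (3), every edge of a perfect matching has $s_e\le\Lambda<q^2$.

It follows that step 2 discards no edge of a perfect matching, and that the refreshed edges satisfy invariant 2. An unlisted edge has $u_e|s_e-\bar s_e|<\varepsilon$, so it also satisfies invariant 2. Finally, discarding edges lowers $\Phi$ and leaves it positive. ∎

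**Lemma 10.** When Clean stops, $H'$ is clean.

*Proof.* At termination, Theorem A gives

$$\frac{g(S)}{u(\partial S)}\ge\alpha\,\frac{g(C)}U>-10\alpha\varepsilon=-\frac12\tag{4}$$

for every nonempty proper vertex set $S$.

In this proof, $\Gamma$ denotes neighborhoods in $H'$. Call $T\subseteq Q$ *tight* if $|\Gamma(T)|=|T|$. We claim that for tight $T$, no edge of $H'$ leaves $S=T\cup\Gamma(T)$.

Let $\beta$ be the total capacity of such edges. Each has its $P$-end in $S$, so

$$g(S)=|\Gamma(T)|-|T|-\beta=-\beta.$$

If $\beta>0$, then $\beta\ge q^{-2}$, which exceeds the total auxiliary capacity. Hence $u(\partial S)\le2\beta$, contradicting (4). This proves the claim.

Now let $e=xz$, with $z\in Q$, lie in every perfect matching. Some $T\subseteq Q$ violates Hall's condition in $H'-e$, although the condition holds in $H'$. Therefore $T$ is tight, $z\in T$, and $z$ is the only neighbor of $x$ in $T$. It follows that $\Gamma(T-z)\subseteq\Gamma(T)-x$, with equality by Hall's condition. So $T-z$ is tight too.

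By the claim, both $T\cup\Gamma(T)$ and $(T-z)\cup\Gamma(T-z)$ are unions of components of $H'$. So is their difference $\{x,z\}$. Hence $e$ is isolated. ∎

**Running time.** By Lemma 9, all calls to Clean together make at most $\Phi_0/\varepsilon^2=q^{1+o(1)}$ toggles. These list $q^{1+o(1)}$ edges. Each listed edge and each request causes $O(1)$ further operations. By Theorem A, the total time is $q^{1+o(1)}$.

The numbers we maintain have $O(\log q)$ bits. Capacities and coordinates of $g$ are polynomially bounded multiples of $\rho$. At a toggle we have $\rho\le U\le|g(C)|/(10\varepsilon)$, so $\eta$ is a power of two between $q^{-O(1)}$ and $q^{O(1)}$. This completes the proof of Theorem 2. ∎

## 6. The main theorem and its consequences

**Proof of Theorem 1.** Run Search$((n-1)W)$. By Lemma 3 and Proposition 7, it finds a solution exactly when one exists, using at most $nW$ phases.

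In each phase, $H$ has $O(m)$ vertices and edges. By Lemma 8 and Theorem 2, a phase takes $m^{1+o(1)}+O(p)$ time. This gives parts 2 and 3.

Strict rankings are represented by one-point intervals. By Lemma 8, every vertex of $H$ outside $B$ then has degree at most two, so a phase takes $O(m)$ time. The preprocessing takes $O(m\log n)$ time. This gives part 1. ∎

The remaining results are stated for unit weights. In the first two, $G$ is any bipartite graph with $n$ vertices and $m$ edges and no isolated vertex. Being unmatched is every agent's worst outcome.

A *mirror copy* of $G$ has an object $\bar a$ for each agent $a$, an agent $\bar b$ for each object $b$, and an edge $\bar b\bar a$ for each edge $ab$. The new agents are indifferent among all their neighbors, so they never affect a vote.

**Corollary 11.** A matching that is popular among all matchings can be found, if one exists, in $m^{1+o(1)}+O(p)$ time.

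*Proof.* As in [1], give each agent a private last-resort object. Matchings of the original graph then correspond to matchings that cover $A$. Add a mirror copy of the enlarged graph, and the edges $\bar b b$ for all its objects $b$.

The assignments of the resulting graph $G'$ restrict to exactly the matchings that cover $A$, and votes are preserved. The instance $G'$ has $O(m)$ edges and $p+O(m)$ listed pairs. We show that if a popular matching $M$ exists, then $G'$ has a certificate of height at most 1, so Search$(1)$ suffices. The corresponding fact for a denser reduction is in [8, §4.1].

Take the digraph of Lemma 3 for $M$, on the original and last-resort objects. Add zero-length arcs from each uncovered object to all other objects. A positive cycle would still give a matching that defeats $M$. So longest-walk lengths $\ell$ satisfy (1) on $M$, and every uncovered object has the maximum level $t$.

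If $a$ is not matched to her last resort, then that object is uncovered, so $\ell(M(a))\ge t-1$. If she is matched to it, raise its level to $t$. This preserves (1) on $M$, because no other original agent is adjacent to it.

Give all mirror objects level $t$. Extend $M$ by its mirror image and by the edges $\bar b b$ for uncovered $b$. Each new agent receives an object of maximum level, so (1) holds on this assignment. All levels lie in $\{t-1,t\}$, and subtracting the minimum level finishes the proof. ∎

**Corollary 12.** A matching that is popular among all maximum matchings can be found, if one exists, in $m^{1+o(1)}n+O(np)$ time.

*Proof.* Compute a minimum vertex cover $K$ in $m^{1+o(1)}$ time using [3], and delete the edges with both ends in $K$. By Kőnig's theorem, the maximum matchings of $G$ are exactly the remaining matchings that cover $K$.

Add a mirror copy and the edges $v\bar v$ for $v\notin K$. For each agent $a\notin K$, make $\bar a$ her unique worst object. The new graph has $O(m)$ edges, its assignments restrict to exactly the maximum matchings of $G$, and votes are preserved. Apply Theorem 1. ∎

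Finally, return to instances with a perfect matching. The *unpopularity margin* of an assignment is the largest margin by which another assignment defeats it. An assignment with margin at most $k$ is found in $O(m^{k+1}n^{5/2})$ time in [8].

**Corollary 13.** An assignment with unpopularity margin at most $k$ can be found, if one exists, in $m^kn\,(m^{1+o(1)}+O(p))$ time.

*Proof.* We use the dual characterization in [8, §6.1]. An assignment $M$ has margin at most $k$ if and only if there are a level function $\ell$ of height at most $n-1$ and integer loads $\lambda\ge0$ on $M$, of total at most $k$, such that

$$\ell(b)+\lambda(a,b)\ge\ell(c)+v_a(c,b)\qquad\text{for all }(a,b)\in M,\ c\in\Gamma(a).$$

As in [8], enumerate the $O(m^k)$ load functions supported on matchings. For each one, forbid all other edges of every agent with a loaded edge, and define $E_\ell$ by this inequality in place of (1).

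Lemma 4(a) holds with the same proof. Lemma 4(b) is unchanged for unloaded agents, and it is trivial for loaded agents, who have only one permitted edge. Lemmas 5 and 6 therefore still hold, so Search$(n-1)$ finds a certificate for these loads whenever one of height at most $n-1$ exists.

The single edge of a loaded agent is checked in $O(d_a)$ time at the start of a phase, and in $O(1)$ time whenever a neighbor enters $R$. So each load function costs $m^{1+o(1)}n+O(np)$ time. ∎

## References

1. D. J. Abraham, R. W. Irving, T. Kavitha, K. Mehlhorn. Popular matchings. *SIAM Journal on Computing* 37, 2007.
2. J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, M. Probst Gutenberg, S. Sachdeva. Almost-linear time algorithms for decremental graphs: min-cost flow and more via duality. FOCS 2024. arXiv:2407.10830.
3. J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
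4. L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
5. G. Csáji. Popular matchings under preference variation and an algorithm for popular common bases with integral comparison margins. arXiv:2310.14288.
6. G. Demange, D. Gale, M. Sotomayor. Multi-item auctions. *Journal of Political Economy* 94, 1986.
7. Y. Iwamasa, Y. Kobayashi, R. Mahara, K. Takazawa. A matroid generalization of weighted popular matching: characterization and algorithm. arXiv:2610.17744, 2026.
8. T. Kavitha, T. Király, J. Matuschke, I. Schlotter, U. Schmidt-Kraepelin. The popular assignment problem: when cardinality is more important than popularity. SODA 2022. Section numbers refer to the full version, arXiv:2110.10984.
9. T. Kavitha, K. Makino, I. Schlotter, Y. Yokoi. Arborescences, colorful forests, and popularity. SODA 2024. arXiv:2310.19455.
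10. V. Kolmogorov, A. Shioura. New algorithms for convex cost tension problem with application to computer vision. *Discrete Optimization* 6, 2009.
11. J. Li. Balancing weights, directed sparsification, and augmenting paths. arXiv:2604.14633, 2026.
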